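\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\me}{\mathrm{e}}

\title{Linear degree suffices for packing subdivisions\\ into regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_F$ be the average degree that forces a subdivision of a graph $F$. We prove that an $n$-vertex $d$-regular graph has vertex-disjoint $F$-subdivisions covering at least $(1-\eta)n$ vertices once $d\geq C(d_F+\log\eta^{-1})\eta^{-1}\log\eta^{-1}$, where $C$ is an absolute constant. In particular, degree $O_\eta(|F|+e(F))$ suffices, which answers a question of Montgomery, Petrova, Ranganathan and Tan. For fixed $F$, the uncovered proportion is $O((\log d)^2/d)$. This bound also holds for graphs with all degrees in $\{d-1,d\}$, where it is optimal up to the logarithmic factor if $F$ contains a cycle.
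\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{$F$-subdivision} is what results from a graph $F$ when its edges are replaced by internally disjoint paths. In 1967, Mader~\cite{Mader} proved that sufficiently large average degree forces one to appear. Throughout this paper $F$ has at least one edge, and $d_F$ is the least integer such that every graph with average degree at least $d_F$ contains an $F$-subdivision. The work of Bollob\'as and Thomason~\cite{BT} and of Koml\'os and Szemer\'edi~\cite{KS} gives
\begin{equation}\label{eq:dF}
d_F=O(|F|+e(F)).
\end{equation}

In a regular graph one may hope for far more than a single subdivision. Call a family of vertex-disjoint $F$-subdivisions a \emph{$TF$-packing}. Verstra\"ete~\cite{Ver} conjectured in 2002 that, given $F$ and $\eta>0$, every regular graph of degree at least some $d_0(F,\eta)$ has a $TF$-packing missing at most an $\eta$-proportion of its vertices. Early results covered trees (Kelmans, Mubayi and Sudakov~\cite{KMS}), cycles (Alon~\cite{Alon}) and dense host graphs (K\"uhn and Osthus~\cite{KO}). Letzter, Methuku and Sudakov dealt with host graphs of at least polylogarithmic degree~\cite{LMS1}, and later showed that in large dense regular graphs no vertex need be missed~\cite{LMS2}.

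The full conjecture was proved by Montgomery, Petrova, Ranganathan and Tan~\cite{MPRT}. Their argument gives a $d_0$ which is an unspecified polynomial in $\eta^{-1}$ and $|F|+e(F)$. They asked whether the dependence on $F$ can be made linear, as in~\eqref{eq:dF}. Our main theorem shows that it can. More strongly, for fixed $\eta$, an almost spanning packing needs only a constant factor more degree than $d_F$, whatever the value of $d_F$ may be. The dependence on $\eta^{-1}$ is also nearly linear.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $F$ be a graph with at least one edge, let $0<\eta\leq 1/2$, and let
\[
d\geq C\Big(d_F+\log\frac1\eta\Big)\cdot\frac1\eta\log\frac1\eta .
\]
Then every $n$-vertex $d$-regular graph has a $TF$-packing covering at least $(1-\eta)n$ vertices.
\end{theorem}

For fixed $\eta$ this has the right order for every $F$ with $e(F)=O(|F|)$, since $K_{|F|-1}$ contains no $F$-subdivision. It also has the right order for $F=K_t$, since $K_{d,d}$ contains no $K_t$-subdivision when $d$ is a small multiple of $t^2$. We deduce Theorem~\ref{thm:main} from a result that allows some irregularity.

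\begin{theorem}\label{thm:general}
There is an absolute constant $C$ with the following property. Let $F$ be a graph with at least one edge, let $d\in\mathbb{N}$ and $s\geq 0$, and suppose that $k:=d_F+s+\log d\leq d/2$. Then every $n$-vertex graph with maximum degree at most $d$ and average degree at least $d-s$ has a $TF$-packing which misses at most
\[
C\cdot\frac{k}{d}\log\Big(\frac dk\Big)\cdot n
\]
vertices.
\end{theorem}

For fixed $F$ and $s$, the bound is $O(n(\log d)^2/d)$. The following example shows that this is sharp up to the logarithms whenever $F$ contains a cycle and $s\geq1$. Let $1\leq s\leq d-2$ be an integer. Take an $n$-vertex bipartite graph of girth at least $g$ in which the vertices of one class $A$ have degree $d-s$ and those of the other class $B$ have degree $d$; such graphs exist for every $g$~\cite{FLSUW}. Then $|A|-|B|=sn/(2d-s)$. Any $F$-subdivision $H$ in this graph has at least $g$ vertices. Counting its edges from both sides gives
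\[
|V(H)\cap A|-|V(H)\cap B|\leq \frac12\sum_{v\in V(H)}|d_H(v)-2|\leq |F|+e(F).
\]
Hence, if $g$ is large enough, every $TF$-packing misses at least $sn/(2d)$ vertices.

Section~\ref{sec:outline} sketches the proof, and Section~\ref{sec:discussion} describes what remains open for exactly regular graphs. Two preliminary results are proved in Section~\ref{sec:prelim}, and both theorems are proved in Section~\ref{sec:proof}.

\subsection{Proof outline}\label{sec:outline}

As in~\cite{MPRT}, we cover the graph by disjoint paths and then join whole paths into subdivisions through a smaller number of connectors. In~\cite{MPRT} the connectors come from a reserved set, and the subdivision is found in an auxiliary graph in which every edge stands for a path. We reserve nothing, and we find the branch vertices separately from the long part of the subdivision.

Our paths are segments of a uniformly random cycle-factor. Call the first $L$ vertices and the last $L$ vertices of a path its \emph{windows}, where $L$ is about $\log(d/k)$. We show that \emph{every} union of segments of $L$ vertices, of total size at least a large multiple of $kn/d$, spans a subgraph whose average degree is a large multiple of $k$. Thus, whichever paths remain, their windows span a dense graph so long as there are enough of them. The proof compares the upper and lower bounds for permanents. This comparison was used to study the cycle lengths of cycle-factors by Alon~\cite{Alon}, by Vishnoi~\cite{Vishnoi}, and by Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDGHMM}.

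Given paths with dense windows, we use some windows as connectors and form a longest chain which alternates between connectors and paths. P\'osa rotations~\cite{Posa} then give a cycle of this type whose own windows span a dense subgraph of the host graph. The way we choose this cycle adapts the lollipop argument of Gupta, Kahn and Robertson~\cite{GKR}; see also~\cite{DMTT}. A third of the cycle can be set aside without destroying the density. We find an $F$-subdivision in what is left of the dense subgraph, and reroute one of its edges along the part set aside. The density needed for this is only $O(d_F)$, and only $O(L)$ vertices are wasted for each path that is used up.

When too few paths remain, we cut each of them in half and continue. After $O(L)$ rounds nothing is left. In total $O(kn/d)$ paths are created, so $O(Lkn/d)$ vertices are wasted.

\subsection{Further discussion}\label{sec:discussion}

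We do not determine the optimal dependence on $\eta$ for exactly regular graphs. The examples in~\cite{KO,MPRT} force an uncovered proportion of order $d^{-2}$, whereas our upper bound has order $(\log d)^2/d$. We expect that $d^{-2}$ is the truth for every fixed $F$ containing a cycle, but we have not been able to prove this. It is correct for $F=K_3$, where Sivashankar~\cite{Siv} showed that the worst proportion for odd $d\geq3$ is exactly $1/(d^2-3)$. By the example above, any bound of the form $o(1/d)$ must distinguish $d$-regular graphs from graphs with degrees in $\{d-1,d\}$. A bound of $O_F(d^{-2})$ would also give perfect packings for $d\geq C_F\sqrt n$, far below the linear range treated in~\cite{LMS2}.

Since Theorem~\ref{thm:main} is linear in $d_F$, the graph $F$ may grow with $d$. For each $\eta>0$ there is some $c>0$ such that every regular graph of large degree $d$ can be covered, up to an $\eta$-proportion of its vertices, by disjoint subdivisions of any prescribed graph with at most $cd$ vertices and edges. For instance, one may use complete graphs of order $\Omega_\eta(\sqrt d)$, or cycles of length $\Omega_\eta(d)$.

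One feature of the method of~\cite{MPRT} is lost here. That method can produce balanced subdivisions, in which all edges of $F$ are subdivided equally often, while ours makes no attempt to control the lengths of the subdivided edges.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, logarithms are natural, and the constants implicit in $O(\cdot)$ are absolute from now on. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. For $X\subseteq V(G)$, we write $d_G(v,X)$ for the number of neighbours of $v$ in $X$, and $N_G(X)$ for the set of vertices outside $X$ with a neighbour in $X$. We call $X$ \emph{connected} if $G[X]$ is connected.

\subsection{Cycle-factors with dense segments}\label{sec:factor}

A \emph{cycle-factor} of $G$ is a permutation $\sigma$ of $V(G)$ such that $v\sigma(v)\in E(G)$ for all $v$; cycles of length two are allowed. A \emph{segment} of $\sigma$ is a path in $G$ of the form $v,\sigma(v),\dots,\sigma^{j}(v)$ with $j\geq0$. Cycle-factors correspond to perfect matchings in the bipartite graph on two copies of $V(G)$ whose biadjacency matrix is the adjacency matrix of $G$. We use the following results.

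\begin{theorem}\label{thm:permanent}
Let $H$ be a bipartite graph with classes $A$ and $B$, each of size $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Br\'egman~\cite{Bregman})} If no vertex of $A$ is isolated, then $H$ has at most $\prod_{v\in A}(d_H(v)!)^{1/d_H(v)}$ perfect matchings.
\item \textup{(Egorychev~\cite{Ego}, Falikman~\cite{Fal})} If $H$ is $d$-regular, then it has at least $n!(d/n)^n\geq(d/\me)^n$ perfect matchings.
\end{enumerate}
\end{theorem}

\begin{theorem}[Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDGHMM}]\label{thm:cycles}
There is an absolute constant $C_0$ such that, for $d\geq2$, a uniformly random cycle-factor of an $n$-vertex $d$-regular graph has at most $C_0n(\log d)/d$ cycles in expectation.
\end{theorem}

\begin{lemma}\label{lem:factor}
Let $d\geq 2$ and $\max\{1,\log d\}\leq D\leq d$, and let $L\geq\max\{2,\log(d/D)\}$ be an integer. Every $n$-vertex $d$-regular graph $G$ has a cycle-factor with at most $2C_0n(\log d)/d$ cycles for which the following holds. If $X$ is a union of disjoint segments, each with $L$ vertices, and $|X|\geq 2000Dn/d$, then $e(G[X])>D|X|$.
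\end{lemma}

\begin{proof}
Let $\sigma$ be a uniformly random cycle-factor. Call a pair of sets $Y\subseteq X\subseteq V(G)$ \emph{sparse} if
\[
|X|\geq 2000Dn/d,\qquad |Y|=(1-1/L)|X|\qquad\text{and}\qquad e(G[X])\leq D|X|.
\]
If the last assertion of the lemma fails for $X$, then deleting the final vertex of each segment gives a sparse pair with $\sigma(Y)\subseteq X$.

Fix a sparse pair and let $x=|X|$. We count the cycle-factors with $\sigma(Y)\subseteq X$ using Theorem~\ref{thm:permanent}(i). Each $v\in Y$ has $d_G(v,X)$ permitted images, and every other vertex has $d$. We have $(r!)^{1/r}\leq r$ for $r\geq1$, and $(d!)^{1/d}\leq (d/\me)(\me d)^{1/d}$. Dividing by the bound in Theorem~\ref{thm:permanent}(ii) gives
\begin{equation}\label{eq:spread}
\bP(\sigma(Y)\subseteq X)\leq(\me d)^{n/d}\prod_{v\in Y}\frac{\me\, d_G(v,X)}{d},
\end{equation}
which also holds trivially if one of the factors is zero.

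Now $\sum_{v\in Y}d_G(v,X)\leq 2Dx\leq 4D|Y|$. By the AM--GM inequality and $L\geq\log(d/D)$, the product in~\eqref{eq:spread} is at most
\[
\Big(\frac{4\me D}{d}\Big)^{|Y|}\leq\Big(\frac{4\me D}{d}\Big)^{x}\Big(\frac dD\Big)^{x/L}\leq\Big(\frac{4\me^2 D}{d}\Big)^{x}.
\]
Also $(\me d)^{n/d}\leq \me^{2Dn/d}\leq \me^x$, and there are at most $(2\me n/x)^x$ pairs with $|X|=x$. Hence the probability that $\sigma(Y)\subseteq X$ for some sparse pair is at most
\[
\sum_{x\geq 2000Dn/d}\me^x\Big(\frac{8\me^3Dn}{dx}\Big)^x\leq\sum_{x\geq2000}\me^{-x}<\frac12 .
\]
By Theorem~\ref{thm:cycles} and Markov's inequality, $\sigma$ has too many cycles with probability at most $1/2$. Some choice of $\sigma$ therefore has both properties.
\end{proof}

\subsection{Subdivisions through a given path}\label{sec:rooted}

We next show how to make a subdivision pass along a prescribed path, at a cost of only a constant factor in the density. We start with the contraction argument behind Mader's theorem, whose short proof we include.

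\begin{lemma}[Mader~\cite{Mader}]\label{lem:mader}
Let $r\in\mathbb{N}$, let $H$ be a connected graph with $e(H)\geq r|H|$, and let $a\in V(H)$. Then there is a connected set $T\ni a$ such that $H[N_H(T)]$ is non-empty and has minimum degree at least $r$.
\end{lemma}

\begin{proof}
Write $H/T$ for the simple graph obtained by contracting $T$ to a vertex. Choose a maximal connected set $T\ni a$ with $e(H/T)\geq r|H/T|$. Then $T\neq V(H)$, so $N_H(T)\neq\emptyset$. Adding $v\in N_H(T)$ to $T$ removes one vertex and $1+d_H(v,N_H(T))$ edges from $H/T$. By maximality, more than $r$ edges are removed, so $d_H(v,N_H(T))\geq r$.
\end{proof}

\begin{lemma}\label{lem:rooted}
Let $Z$ be a $2$-connected graph with $e(Z)\geq 7d_F(|Z|-1)$. Let $R$ be a path of length at least two which meets $Z$ exactly in its two ends. Then $Z\cup R$ contains an $F$-subdivision which contains $R$.
\end{lemma}

\begin{proof}
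Let $a_1$ and $a_2$ be the ends of $R$. It suffices to find in $Z$ disjoint connected sets $T_1\ni a_1$ and $T_2\ni a_2$, and an $F$-subdivision avoiding $T_1\cup T_2$, with an edge $u_1u_2$ such that $u_i$ has a neighbour in $T_i$ for $i=1,2$. Indeed, we can then replace $u_1u_2$ by a path running through $T_1$, $R$ and $T_2$.

The graph $Z-a_2$ is connected and has at least $6d_F(|Z|-1)$ edges. Apply Lemma~\ref{lem:mader} to it with $r=6d_F$ to obtain a set $T\ni a_1$, and let $S$ be the vertex set of a component of the graph induced by $N_{Z-a_2}(T)$. Then $S$ avoids $T\cup\{a_2\}$, and $e(Z[S])\geq3d_F|S|$.

By Menger's theorem, there are disjoint paths $P_1$ and $P_2$ in $Z$ such that $P_i$ starts at $a_i$ and meets $S$ only in its last vertex $s_i$. Start with $T_i=V(P_i)\setminus\{s_i\}$. As $T$ is connected and contains $a_1$, we can add the remaining vertices of $T$ one at a time to $T_1$ or $T_2$, keeping these sets disjoint and connected. They still avoid $S$, and every vertex of $S$ now has a neighbour in $T_1\cup T_2$. Partition $S=S_1\cup S_2$ so that each vertex of $S_i$ has a neighbour in $T_i$.

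If there are at least $d_F|S|$ edges between $S_1$ and $S_2$, then these edges contain an $F$-subdivision, and any edge of it can serve as $u_1u_2$.

Otherwise, one of $S_1$ and $S_2$ spans at least $d_F|S|$ edges. The rest of the argument is symmetric, so suppose that it is $S_1$. Some component $Z'$ of $Z[S_1]$ has $e(Z')\geq d_F|Z'|$. Take a path $P$ in $Z[S]$ which starts at $s_2$ and meets $Z'$ only in its last vertex $c$, where possibly $c=s_2$. Apply Lemma~\ref{lem:mader} to $Z'$ with $r=d_F$ to obtain a set $T'\ni c$. Then $N_{Z'}(T')$ spans a graph containing an $F$-subdivision, and each of its vertices has a neighbour in $T_1$ and a neighbour in $T'$. The set $T_2\cup V(P)\cup T'$ is connected and avoids both $T_1$ and $N_{Z'}(T')$. Using it in place of $T_2$ completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:proof}

Given $L\in\mathbb{N}$ and a path with more than $2L$ vertices, its two \emph{windows} are the set of its first $L$ vertices and the set of its last $L$ vertices. The remaining vertices form its \emph{core}. Our key lemma covers the cores of some paths while touching only proportionally many windows.

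\begin{lemma}\label{lem:key}
Let $L\in\mathbb{N}$ and $D\geq1400(d_F+L)$. Let $\cP$ be a non-empty family of disjoint paths in a graph $G$, each with more than $2L$ vertices, and let $X$ be the union of their windows. Suppose that
\begin{equation}\label{eq:windows}
\sum_{v\in A}d_G(v,X)\geq DL\quad\text{for every window }A.
\end{equation}
Then there are a non-empty family $\cA\subseteq\cP$, a set $\cW$ of at most $12|\cA|$ windows, and an $F$-subdivision $H$ such that the following hold.
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} $H$ contains the core of each path in $\cA$, and all its other vertices lie in windows in $\cW$.
\item\label{A2} $H$ lies in a single component of $G[\bigcup_{P\in\cP}V(P)]$.
\end{enumerate}
\end{lemma}

We first deduce the two theorems from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By taking $C$ large, we may assume that $d>2800k$. Let $G_0$ be the given graph, and write $n_0$ for its order. Take $d$ disjoint copies of $G_0$. For each $v\in V(G_0)$, add $d-d_{G_0}(v)$ new vertices, each adjacent to all $d$ copies of $v$. Call the resulting $d$-regular graph $G$, let $W$ be the set of new vertices, and let $n=|G|$. As $|W|\leq sn_0$, we have
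\[
dn_0\leq n\leq 2dn_0\qquad\text{and}\qquad |W|\leq sn/d .
\]

Set
\[
L=\lceil\log(d/k)\rceil,\qquad D=2800k\qquad\text{and}\qquad m=\Big\lceil\frac{2000Dn}{dL}\Big\rceil .
\]
Then $2\leq L\leq 1+\log d\leq k$, so $D\geq1400(d_F+L)$ and $Lm=O(kn/d)$. Let $\sigma$ be a cycle-factor of $G$ given by Lemma~\ref{lem:factor} for these values of $D$ and $L$.

We first observe that any family of at least $m$ disjoint segments, each with more than $2L$ vertices, has a non-empty subfamily satisfying~\eqref{eq:windows}. Suppose not. Then we can remove the segments one at a time so that each, when it is removed, has a window violating~\eqref{eq:windows} with respect to the family present at that moment. Let $X'$ be the union of these windows, one from each segment. Counting each edge of $G[X']$ at the first removal that involves one of its ends gives $e(G[X'])<D|X'|$. Since $|X'|\geq mL\geq2000Dn/d$, this contradicts the choice of $\sigma$.

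We now maintain a $TF$-packing $\cF$ in $G-W$, together with a family $\cP$ of disjoint segments in $G-W$ which avoid $\cF$. A vertex of $G-W$ covered by neither is \emph{lost}. Initially $\cF$ is empty. To form $\cP$, regard each cycle of $\sigma$ as a segment, delete $W$, and cut the resulting segments into as few pieces as possible with at most $2^{2L}L$ vertices each. No vertex is lost so far. Since $2^{2L}\geq d/k$, the initial number of segments is at most
\[
\frac{2C_0n\log d}{d}+|W|+\frac{n}{2^{2L}L}=O\Big(\frac{kn}{d}\Big).
\]

We carry out rounds $j=2L,2L-1,\dots,1$. At the start of round $j$, each segment in $\cP$ has at most $2^jL$ vertices. During the round we apply the following two operations for as long as possible.
\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} If a segment in $\cP$ has at most $2L$ vertices, discard it.
\item\label{B2} If \ref{B1} does not apply and $|\cP|\geq m$, apply Lemma~\ref{lem:key} to a subfamily satisfying~\eqref{eq:windows}, obtaining $\cA$, $\cW$ and $H$. Add $H$ to $\cF$, remove the members of $\cA$ from $\cP$, and delete the windows in $\cW$ from the other segments.
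\end{enumerate}
A segment shortened in~\ref{B2} is still a segment, as it retains its core. By~\ref{A1}, the new family $\cP$ avoids $H$. When neither operation applies, fewer than $m$ segments remain. We end the round by cutting each of them into two segments with at most $2^{j-1}L$ vertices. In round $1$, operation~\ref{B1} empties $\cP$.

Operation~\ref{B1} lowers $|\cP|$ by $1$ and loses at most $2L$ vertices. Operation~\ref{B2} lowers $|\cP|$ by $|\cA|$ and loses only vertices in windows of $\cA$ or in windows in $\cW$, so at most $14L|\cA|$ vertices. The cuts between rounds raise $|\cP|$ by at most $2Lm=O(kn/d)$ in total. Hence the final packing $\cF$ misses $O(Lkn/d)$ vertices of $G-W$.

By~\ref{A2}, each member of $\cF$ lies in one of the $d$ copies of $G_0$. In some copy, the number of missed vertices is therefore $O(Lkn/d^2)=O(Lkn_0/d)$. As $L\leq2\log(d/k)$, this proves the theorem.
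\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda=\log(1/\eta)\geq\log2$ and $k=d_F+\log d$. The hypothesis gives $d_F/d\leq\eta/(C\lambda)$ and $d\geq d_1:=C\lambda^2/\eta$. For large $C$, using $\lambda\leq1/\eta$, we have
\[
\frac{\log d}{d}\leq\frac{\log d_1}{d_1}\leq\frac{\log C+3\lambda}{C\lambda}\cdot\frac\eta\lambda .
\]
Thus $k/d\leq c\eta/\lambda$, where $c>0$ can be made as small as we wish by increasing $C$. Since $x\log(1/x)$ is increasing on $(0,1/\me)$,
\[
\frac kd\log\frac dk\leq\frac{c\eta}{\lambda}\Big(\log\frac1c+2\lambda\Big)\leq c\Big(\frac{\log(1/c)}{\log2}+2\Big)\eta .
\]
For small enough $c$, the result follows from Theorem~\ref{thm:general} with $s=0$.
\end{proof}

It remains to prove the key lemma.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
\emph{Choosing the connectors.} Declare each path in $\cP$ to be a \emph{donor} independently with probability $1/8$, and call the windows of the donors \emph{hubs}. Call a path \emph{useful} if it is not a donor and each of its windows sends at least $DL/32$ edges to the hubs.

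Let $A$ be a window of a path $P$, and let $\xi$ count the edges from $A$ to the windows of donors other than $P$. By~\eqref{eq:windows}, $A$ sends at least $DL-2L^2\geq DL/2$ edges to the windows of other paths, and at most $2L^2$ edges to the windows of any one path. So $\xi$ has mean $\mu\geq DL/16$ and variance at most $2L^2\mu$. Chebyshev's inequality gives
\[
\bP(\xi<DL/32)\leq 8L^2/\mu\leq128L/D\leq1/8 .
\]
The expected number of useful paths is thus at least $5|\cP|/8$, while the expected number of hubs is $|\cP|/4$. Fix an outcome with more useful paths than hubs.

Say that two windows are \emph{adjacent} if $G$ has an edge between them. For a family $\cU$ of useful paths, let $N(\cU)$ be the set of hubs adjacent to a window of some member of $\cU$. Choose a minimal non-empty $\cU$ with $|N(\cU)|\leq|\cU|$. Every useful path has a window adjacent to a hub, so minimality gives $|N(\cU')|\geq|\cU'|$ for all $\cU'\subseteq\cU$. By Hall's theorem, there is a bijection $h\mapsto P(h)$ from $N(\cU)$ to $\cU$ such that each $h$ is adjacent to a window of $P(h)$.

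Call the windows of the paths in $\cU$ \emph{ports}. Let $\Gamma$ be the auxiliary graph whose vertices are the ports and the hubs in $N(\cU)$. Join a port to a hub when they are adjacent, and join the two ports of each path in $\cU$ to each other. Note that every hub adjacent to a port is a vertex of $\Gamma$.

\medskip
\noindent\emph{Finding a cycle with dense windows.} A \emph{chain} is a path
\[
h_1a_1b_1\,h_2a_2b_2\,\cdots\,h_qa_qb_q
\]
in $\Gamma$ with the following properties: each $h_j$ is a hub, each pair $a_j,b_j$ consists of the two ports of a path in $\cU$, and these $q$ paths are $P(h_1),\dots,P(h_q)$ in some order. Chains with $q=1$ exist. If the last port of a chain is adjacent to a hub $h$ outside the chain, then the chain can be extended by $h$ and the two ports of $P(h)$. Hence every hub adjacent to the last port of a longest chain lies on that chain.

Choose a longest chain $h_1a_1b_1\cdots h_qa_qb_q$ and an index $i$ with $h_i$ adjacent to $b_q$, so that $i$ is as small as possible among all such choices. Let $R_0=h_ia_ib_i\cdots h_qa_qb_q$, let $Q$ be the cycle formed by $R_0$ and the edge $b_qh_i$, and let $t=q-i+1$ be the number of hubs on $Q$.

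\begin{claim}\label{claim:posa}
There is a non-empty set $S$ of ports on $Q$ such that the set $S'$ of hubs adjacent to a member of $S$ lies on $Q$ and satisfies $|S'|\leq|S|$.
\end{claim}

\noindent\emph{Proof of claim.} Consider a path $h'_1a'_1b'_1\cdots h'_ta'_tb'_t$ in $\Gamma$, where the $h'_j$ are hubs and the other vertices are ports. If $b'_t$ is adjacent to $h'_j$, then a \emph{rotation} deletes the edge $h'_ja'_j$ and adds the edge $h'_jb'_t$. This gives the path
\[
h'_1a'_1b'_1\cdots h'_j\,b'_ta'_t\,h'_t\,b'_{t-1}a'_{t-1}\cdots h'_{j+1}\,b'_ja'_j ,
\]
which has the same form, the same vertex set and the same first vertex. Let $S$ be the set of last vertices of the paths obtainable from $R_0$ by zero or more rotations.

Putting $h_1a_1b_1\cdots h_{i-1}a_{i-1}b_{i-1}$ in front of any such path gives a longest chain. By the minimality of $i$, every hub adjacent to its last port lies on $R_0$. Thus $S'$ lies on $Q$.

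We next show that each $h\in S'$ has a neighbour in $S$ along $R_0$. Suppose that $h$ is adjacent to the last vertex of a path $R'$ obtained from $R_0$ by rotations. One further rotation shows that the successor $y$ of $h$ on $R'$ lies in $S$. If $hy$ is an edge of $R_0$, we are done. Otherwise, since $h$ has the same degree in $R_0$ and in $R'$, some edge $hz$ of $R_0$ was deleted on the way from $R_0$ to $R'$. The edge deleted by a rotation joins a hub to the new last vertex, so $z\in S$, as required.

Each port is next to at most one hub along $R_0$. Therefore $|S'|\leq|S|$.\hfill$\boxdot$

\medskip
\noindent\emph{Building the subdivision.} Let $Z_0$ be the bipartite subgraph of $G$ between the union of the ports in $S$ and the union of the hubs in $S'$. As the paths in $\cU$ are useful, Claim~\ref{claim:posa} gives
\[
e(Z_0)\geq DL|S|/32\qquad\text{and}\qquad|Z_0|\leq2L|S|.
\]
A port sends at most $L^2$ edges to any one hub, so also $t\geq|S'|\geq D/(32L)\geq8$.

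Divide $Q$ into three arcs, each consisting of at least $\lfloor t/3\rfloor\geq t/4$ consecutive triples $h_ja_jb_j$. Each edge of $Z_0$ meets the windows of at most two of these arcs. So there is an arc $I$ whose windows are avoided by at least a third of the edges of $Z_0$. Deleting from $Z_0$ the vertices in the windows of $I$ leaves a graph $Z_1$ with
\[
e(Z_1)\geq\frac{DL|S|}{96}\geq\frac{D}{192}|Z_1|\geq7d_F|Z_1| .
\]
The blocks $Z$ of $Z_1$ partition its edges and satisfy $\sum_Z(|Z|-1)\leq|Z_1|$. Hence some block $Z$ with at least one edge has $e(Z)\geq7d_F(|Z|-1)$. This block is not a single edge, so it is $2$-connected.

The graph $Z$ meets at least two windows on $Q$, namely a port and a hub, and it meets no window of $I$. Extend $I$ in both directions along $Q$ until it first reaches windows that meet $Z$. This gives a subpath $I^+$ of $Q$ whose two distinct end windows meet $Z$ and whose interior windows do not. Let $\cA$ be the family of paths in $\cU$ whose two ports form an edge of $I^+$. Then $|\cA|\geq t/4$.

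We turn $I^+$ into a path $R$ in $G$ as follows. Replace each edge between a hub and a port by an edge of $G$ between them, and replace each edge between two ports by the route through the corresponding core. Every window spans a path in $G$. So, within each interior window of $I^+$, we can join the vertex of arrival to the vertex of departure. Within each of the two end windows, we continue from the vertex of arrival to the nearest vertex of $Z$. The resulting path $R$ meets $Z$ exactly in its two ends. It contains the core of every path in $\cA$, and all its other vertices lie in windows on $Q$.

By Lemma~\ref{lem:rooted}, $Z\cup R$ contains an $F$-subdivision $H$ which contains $R$. Let $\cW$ be the set of windows on $Q$, so that $|\cW|=3t\leq12|\cA|$. Then~\ref{A1} holds, and~\ref{A2} holds because $Z\cup R$ is connected.
\end{proof}

\end{document}
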